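\documentclass[leqno,12pt]{article}

\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\P{{\bf P}}
\def\E{{\bf E}}
\def\z{{\mathbb Z}}

\begin{document}

\baselineskip=17pt

\centerline{\large\bf A random walk proof of the product estimate}
\smallskip
\centerline{\large\bf for the stable Derrida--Retaux system}

\bigskip
\bigskip

{\leftskip=1.5truecm \rightskip=1.5truecm \baselineskip=15pt \small

\noindent{\slshape\bfseries Summary.} Consider a critical Derrida--Retaux system $(Y_n, \, n\ge 0)$ with $\P(Y_0=k) \sim c_0\, m^{-k}k^{-\alpha}$, where $2<\alpha<4$. Chen and Shi~\cite{CS}, completing a result of Collet et al.~\cite{CEGM}, proved that $\prod_{i<n}[\E(m^{Y_i})]^{m-1}$ is of order $n^{\alpha-2}$. We give a short, self-contained proof of this theorem. A linear identity due to Chen, Hu and Shi~\cite{CHS} relates the product to a centred random walk absorbed at the origin. Both bounds then follow from two properties of the walk: its mean is constant, and it goes down by at most one unit at a time. The lower bound so obtained applies to every critical system.

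}

\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}
\label{s:intro}

Let $m\ge 2$ be an integer, and let $Y_0$ be a random variable with values in $\z_+ := \{0, 1, 2, \ldots\}$ such that $\P(Y_0\ge 2)>0$. The Derrida--Retaux system started from $Y_0$ is the sequence of laws determined by
\begin{equation}
    Y_{n+1} = (Y_{n,1} + \cdots + Y_{n,m} -1)^+ , \qquad n\ge 0,
    \label{iteration}
\end{equation}
with $Y_{n,1}, \ldots, Y_{n,m}$ independent and distributed as $Y_n$. The recursion was studied by Collet et al.~\cite{CEGM} in connection with spin glasses, and by Derrida and Retaux~\cite{DR} in connection with depinning. It undergoes a phase transition, located in \cite{CEGM}: the system is called critical when
\begin{equation}
    (m-1)\, \E(Y_0\, m^{Y_0}) = \E(m^{Y_0}) <\infty .
    \label{critical}
\end{equation}
We only consider critical systems, and we study the non-decreasing sequence
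$$
Q_0 := 1, \qquad Q_n := \prod_{i=0}^{n-1} [\E(m^{Y_i})]^{m-1}, \quad n\ge 1 .
$$

If $\E(Y_0^3\, m^{Y_0})<\infty$, then $Q_n$ is of order $n^2$ (\cite{CEGM}, \cite{CDHLS}). The growth is slower for the systems that \cite{CS} calls stable, namely those for which
\begin{equation}
    \P(Y_0=k) \sim c_0 \, m^{-k} k^{-\alpha}, \qquad k\to\infty,
    \label{alpha}
\end{equation}
with $c_0>0$ and $2<\alpha<4$. Our purpose is to give a simple proof of the main theorem of \cite{CS}.

\begin{theorem}[Chen and Shi~\cite{CS}]
\label{t:main}
If \eqref{critical} and \eqref{alpha} hold, then there are constants $0<c_1\le c_2<\infty$ such that
$$
c_1\, n^{\alpha-2} \le Q_n \le c_2\, n^{\alpha-2}, \qquad n\ge 1 .
$$
\end{theorem}

We deduce it from two explicit inequalities which need no assumption on the tail. Write $w(y) := ((m-1)y-1)\, m^y$, so that criticality reads $\E[w(Y_0)]=0$. For integers $j\ge 1$ and $n\ge 1$, let
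$$
h(j) := \E[w(Y_0)\, {\bf 1}_{\{Y_0\ge j\}}],
\qquad
V(n) := \sum_{j=1}^n j\, h(j) .
$$
As $w\ge 0$ on $\{1, 2, \ldots\}$, the function $h$ is non-negative and non-increasing.

\begin{theorem}
\label{t:general}
Assume \eqref{critical}, and let $p := \min\{\P(Y_0=0), \, \frac12\}$. Then $p>0$ and, with the convention $\frac10 := \infty$,
$$
\frac{p^{2m}}{128}\, \frac{n^2}{V(n)} \le Q_n \le \frac{8}{h(2n)}, \qquad n\ge 1 .
$$
\end{theorem}

As reported in \cite{CS}, Theorem \ref{t:main} for $\alpha\neq 3$ goes back to \cite{CEGM}, where separate arguments are outlined for $\alpha<3$ and $\alpha>3$. The complete proof in \cite{CS} takes its upper bound from an inequality of \cite{CDHLS}, obtained by iterating a combination of the moment generating function and its first two derivatives. For the lower bound, it truncates $Y_0$, estimates the derivatives of every order of the generating function of the truncated system so as to control this function beyond the point $m$, and concludes by a dichotomy on dyadic blocks.

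We use neither auxiliary systems nor estimates on generating functions. We place mass $h(j)$ at each site $j\ge 1$, and let the mass move as a centred random walk absorbed at $0$. It turns out that at time $n$ no positive site carries more than $1/Q_n$, while at least $p^m/Q_n$ has just been absorbed. The upper bound is then Markov's inequality. The lower bound expresses the fact that a measure on $\{1, 2, \ldots\}$ with small atoms and small first moment has small total mass.

The identity behind this picture, \eqref{transport} below, is not new. Up to an exponential change of measure, it is the critical case of the formula of Chen, Hu and Shi~\cite[Theorem 2.2]{CHS} for the expected number of pivotal vertices, and we reprove it by their symmetry argument. In \cite{CHS} and in A\"{\i}d\'ekon et al.~\cite{ACHS}, that formula is combined with earlier estimates on generating functions to study $\P(Y_n>0)$, under integrability conditions which exclude \eqref{alpha}. The contribution of the present note is the argument of Section \ref{s:general}, which extracts the order of $Q_n$ from the identity itself.

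Section \ref{s:walk} introduces the random walk. Theorems \ref{t:general} and \ref{t:main} are proved in Sections \ref{s:general} and \ref{s:main}, respectively. No result from the literature is assumed in these proofs.

\section{An absorbed random walk}
\label{s:walk}

Assume \eqref{critical}. Since $Y_{n+1} \le Y_{n,1}+\cdots+Y_{n,m}$, induction gives $\E(Y_n\, m^{Y_n})<\infty$ for every $n$. For $n\ge 0$ and $k\in\z$, let
$$
p_n := \P(Y_n=0),
\qquad
h_n(k) := \E[w(Y_n)\, {\bf 1}_{\{Y_n\ge k\}}],
\qquad
T_n := Y_{n,2}+\cdots+Y_{n,m} .
$$

\begin{lemma}
\label{l:recursion}
For every $n\ge 0$, we have $\E[w(Y_n)]=0$, and
\begin{equation}
    h_{n+1}(k) = \E[m^{T_n}\, h_n(k+1-T_n)], \qquad k\ge 1 .
    \label{recursion}
\end{equation}
\end{lemma}

\noindent {\it Proof.} Let $\Sigma := Y_{n,1}+\cdots+Y_{n,m}$. Because $w(-1)=w(0)=-1$, the positive part in \eqref{iteration} does not affect the value of $w$, so
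$$
w(Y_{n+1}) = w(\Sigma-1) = ((m-1)\Sigma-m)\, m^{\Sigma-1}
= \frac1m \sum_{i=1}^m w(Y_{n,i})\, m^{\Sigma-Y_{n,i}} .
$$
Taking expectations gives $\E[w(Y_{n+1})] = \E[w(Y_n)]\, \E(m^{T_n})$, whence the first claim. For $k\ge 1$, we multiply by ${\bf 1}_{\{Y_{n+1}\ge k\}} = {\bf 1}_{\{\Sigma\ge k+1\}}$ before taking expectations. The $m$ terms contribute equally, so
$$
h_{n+1}(k) = \E[m^{T_n}\, w(Y_{n,1})\, {\bf 1}_{\{Y_{n,1}\ge k+1-T_n\}}] .
$$
Conditioning on $T_n$ gives \eqref{recursion}.\qed

\medskip

Since $\E[w(Y_n)]=0$, $w(0)=-1$ and $w\ge 0$ on $\{1, 2, \ldots\}$, we have
\begin{equation}
    h_n(k)=0 \quad (k\le 0),
    \qquad
    0\le h_n(k)\le h_n(1)=p_n\le 1 \quad (k\ge 1).
    \label{hn}
\end{equation}

\begin{lemma}
\label{l:p}
For every $n\ge 0$, we have $p_n\ge p>0$.
\end{lemma}

\noindent {\it Proof.} As $w(y)\ge 4$ for $y\ge 2$, the equality $p_n=h_n(1)$ gives
$$
p_n \ge m(m-2)\, \P(Y_n=1) + 4\, \P(Y_n\ge 2) .
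$$
In particular $p_0>0$, so $p>0$. If $m\ge 3$, we get $p_n\ge 1-p_n$, that is, $p_n\ge \frac12$. If $m=2$, we get $\P(Y_n=1)\ge 1-\frac54 p_n$, and therefore
$$
p_{n+1} = p_n^2 + 2p_n\, \P(Y_n=1) \ge 2p_n - \tfrac32\, p_n^2 .
$$
The concave function $x\mapsto 2x-\frac32 x^2$ is at least $p$ at $x=p$ and at $x=1$, hence on $[p, \, 1]$. The lemma follows by induction.\qed

\medskip

We now define the walk. Let $\xi_0, \xi_1, \ldots$ be independent random variables with
$$
\P(\xi_n=t) := \frac{m^t\, \P(T_n=t)}{\E(m^{T_n})}, \qquad t\in\z_+ .
$$
The denominator equals $[\E(m^{Y_n})]^{m-1} = Q_{n+1}/Q_n$. By Lemma \ref{l:recursion},
$$
\E(\xi_n) = \frac{(m-1)\, \E(Y_n\, m^{Y_n})}{\E(m^{Y_n})} = 1 .
$$
Let $S_{n+1} := S_n + (\xi_n-1)\, {\bf 1}_{\{S_n\ge 1\}}$, and write $\P_j$ and $\E_j$ when $S_0=j\ge 1$. This walk takes values in $\z_+$, and stays at $0$ from the time $\tau := \inf\{n: S_n=0\}$ onwards. Its steps are centred and at least $-1$, so
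\begin{equation}
    \E_j(S_n)=j \quad (n\ge 0),
    \qquad
    \P_j(\tau\ge j)=1 .
    \label{walk}
\end{equation}

\begin{lemma}
\label{l:walk}
For all integers $n\ge 1$ and $k\ge 1$,
\begin{align}
    \sum_{j\ge 1} h(j)\, \P_j(S_n=k) &= \frac{h_n(k)}{Q_n} \le \frac{1}{Q_n} ,
    \label{transport}
    \\
    \sum_{j\ge 1} h(j)\, \P_j(\tau=n) &= \frac{p_{n-1}^m}{Q_n} \ge \frac{p^m}{Q_n} .
    \label{absorption}
\end{align}
\end{lemma}

\noindent {\it Proof.} The inequalities come from \eqref{hn} and Lemma \ref{l:p}. Since $h_n$ vanishes at non-positive integers, \eqref{recursion} says that $u_n(k) := h_n(k)/Q_n$ satisfies
$$
u_{n+1}(k) = \sum_{\ell\ge 1} u_n(\ell)\, \P(\ell+\xi_n-1=k), \qquad n\ge 0, \; k\ge 1 .
$$
The left-hand side of \eqref{transport} satisfies the same recursion by the Markov property, and both quantities equal $h(k)$ when $n=0$. This proves \eqref{transport} for all $n\ge 0$.

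Next, $\{\tau=n\} = \{S_{n-1}=1, \, \xi_{n-1}=0\}$. Hence the left-hand side of \eqref{absorption} is
$$
\frac{h_{n-1}(1)}{Q_{n-1}}\, \P(\xi_{n-1}=0)
= \frac{p_{n-1}}{Q_{n-1}} \cdot \frac{p_{n-1}^{m-1}}{Q_n/Q_{n-1}}
= \frac{p_{n-1}^m}{Q_n} ,
$$
as claimed.\qed

\begin{remark}
In the terminology of \cite{CHS}, the expected number of $(k,\ell)_n$-pivotal vertices is $m^{k-\ell}\, Q_n\, \P_{k+1}(S_n=\ell+1)$; this turns \eqref{transport} into their Theorem 2.2. Similarly, $\E_1(S_n)=1$ corresponds to the exact formula for a weighted count of open paths in \cite{CDDHLS}.
\end{remark}

\section{Proof of Theorem \ref{t:general}}
\label{s:general}

\subsection{Upper bound}

Let $n\ge 1$ and $n<j\le 2n$. By \eqref{walk}, the walk started at $j$ is not yet absorbed at time $n$, and $\E_j(S_n)\le 2n$. Markov's inequality gives $\P_j(1\le S_n\le 4n)\ge \frac12$. Since $h$ is non-increasing, summing \eqref{transport} over $1\le k\le 4n$ yields
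$$
\frac{n}{2}\, h(2n)
\le \sum_{j\ge 1} h(j)\, \P_j(1\le S_n\le 4n)
\le \frac{4n}{Q_n} ,
$$
which is the upper bound.\qed

\subsection{Lower bound}

Let $n\ge 1$. We follow up to time $n$ the mass initially placed on $\{1, \ldots, 2n\}$, by setting
$$
\nu(k) := \sum_{j=1}^{2n} h(j)\, \P_j(S_n=k), \qquad k\ge 1 .
$$
We have $\nu(k)\le 1/Q_n$ by \eqref{transport}, and $\sum_{k\ge 1} k\, \nu(k) = V(2n)$ by \eqref{walk}. Therefore
\begin{equation}
    \Big( \sum_{k\ge 1} \nu(k) \Big)^{2}
    \le 2 \sum_{k\ge 1} \nu(k) \sum_{\ell=1}^k \nu(\ell)
    \le \frac{2\, V(2n)}{Q_n} .
    \label{mass<}
\end{equation}
On the other hand, a walk started at $j>2n$ cannot be absorbed by time $2n$. Thus, by \eqref{absorption} and the monotonicity of $(Q_i)$,
\begin{equation}
    \sum_{k\ge 1} \nu(k)
    = \sum_{j=1}^{2n} h(j)\, \P_j(\tau>n)
    \ge \sum_{j\ge 1} h(j)\, \P_j(n<\tau\le 2n)
    \ge \frac{n\, p^m}{Q_{2n}} .
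    \label{mass>}
\end{equation}
Comparing \eqref{mass<} and \eqref{mass>}, we obtain
$$
Q_{2n}^2\, V(2n) \ge \tfrac12\, p^{2m}\, n^2\, Q_n .
$$
Write $b_n := Q_n V(n)/n^2$ and $c_3 := p^{2m}/32$. Multiplying the last inequality by $V(2n)/(16n^4)$, and using $V(2n)\ge V(n)$, gives
$$
b_{2n}^2 \ge c_3\, b_n , \qquad n\ge 1 .
$$
Since $b_1 = Q_1\, p_0\ge p\ge c_3$, it follows by induction that $b_N\ge c_3$ for all $N\in\{1, 2, 4, \ldots\}$. For arbitrary $n\ge 1$, choose such an $N$ in $(\frac n2, \, n]$. Then
$$
Q_n V(n) \ge Q_N V(N) \ge c_3\, N^2 \ge \frac{p^{2m}}{128}\, n^2 ,
$$
which is the lower bound.\qed

\section{Proof of Theorem \ref{t:main}}
\label{s:main}

Under \eqref{alpha}, $w(k)\, \P(Y_0=k) \sim (m-1)c_0\, k^{1-\alpha}$ as $k\to\infty$. We sum twice, using first $\alpha>2$ and then $\alpha<4$. With $c_4 := \frac{(m-1)c_0}{\alpha-2}$, this gives
$$
h(n) \sim c_4\, n^{2-\alpha},
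\qquad
V(n) \sim \frac{c_4}{4-\alpha}\, n^{4-\alpha},
\qquad n\to\infty .
$$
Moreover, $h(n)$ and $V(n)$ are positive and finite for every $n\ge 1$. So the ratios of $n^2/V(n)$ and of $1/h(2n)$ to $n^{\alpha-2}$ are bounded away from $0$ and $\infty$ over $n\ge 1$, and Theorem \ref{t:general} gives the result.\qed

\begin{remark}
The lower bound in Theorem \ref{t:general} has the correct order for every critical system. Indeed, the proof of \cite[Proposition 1]{CDHLS} shows that under \eqref{critical}, for an absolute constant $c_5$ and with $x_n := 1-\frac{1}{n+2}$,
$$
Q_{n+1}\, \E[w(Y_0)\, (1-x_n^{Y_0})^2] \le c_5, \qquad n\ge 1 .
$$
Since $1-x_n^k \ge \frac{\min\{k, n\}}{6n}$ and $V(n)\le \E[w(Y_0) \min\{Y_0, n\}^2]$, this implies $Q_n\le 36\, c_5\, n^2/V(n)$. For example, if \eqref{alpha} holds with $\alpha=4$, then $Q_n$ is of order $n^2/\log n$ as $n\to\infty$.
\end{remark}

\end{document}
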